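\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmR}{Theorem R}
\newtheorem*{thmH}{Theorem H}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\lc}{\lesssim}
\newcommand{\gc}{\gtrsim}
\newcommand{\bx}{\mathbf x}
\newcommand{\bT}{\mathbf T}
\newcommand{\bv}{\mathbf v}
\newcommand{\bp}{\mathbf p}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Schr\"odinger estimates below the restriction exponent]
{Space-time estimates for the Schr\"odinger operator below the restriction exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

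\begin{abstract}
We prove sharp maximal and mixed-norm estimates for the Schr\"odinger equation on $\R^d$, $d\ge2$, with data in $L^p$-Sobolev or Besov spaces, for $p$ near either end of the interval $(2,\frac{2(d+1)}d)$. They follow from the restriction theorem together with a power gain in the multilinear restriction inequality on sets of less than full dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge 2$ and $I=[0,1]$. The equation $i\partial_tu+\Delta u=0$ with Schwartz datum $f$ is solved by
$$Uf(x,t)=e^{it\Delta}f(x)=(2\pi)^{-d}\int\widehat f(\xi)\,e^{i\langle x,\xi\rangle-it|\xi|^2}d\xi .$$
We ask how many derivatives of $f$ in $L^p$ are needed to control $Uf$ when the norm in time is taken first, that is, for which $\alpha$
\begin{equation}\label{main}
\|Uf\|_{L^p(\R^d;L^r(I))}\le C\|f\|_{L^p_\alpha(\R^d)} .
\end{equation}
For $r=\infty$ this is the global maximal inequality. Throughout we write
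$$n=d+1,\qquad p_\circ=\tfrac{2(d+1)}{d},\qquad r_\circ=\tfrac{2(d+1)}{d-1},\qquad \alpha_{cr}=d\big(1-\tfrac2p\big)-\tfrac2r .$$

Focusing solutions force $\alpha\ge\alpha_{cr}$. Lee, Rogers and Seeger \cite[Conjecture 1.6]{LRS} conjectured the critical Besov space estimate
\begin{equation}\label{besov}
\|Uf\|_{L^p(\R^d;L^r(I))}\le C\|f\|_{B^p_{\alpha_{cr},p}(\R^d)}
\end{equation}
for $\frac dp+\frac1r<\frac d2$ and $\frac{2d+1}p+\frac1r<d$. For $r\ge p$ they derived it from the $L^p\to L^p$ adjoint restriction estimate for the paraboloid, and for $d=2$ they proved it when $p>16/5$, $r\ge4$. In the plane Li, Miao and Yu \cite{LMY} reached $p>22/7$, $r\ge 11/2$, and the theorem of Du, Guth and Li \cite{DGL} gives the maximal inequality for $p\ge3$, $\alpha>\alpha_{cr}$; see also Lin \cite{Lin}. At $p=2$ the maximal inequality holds for $\alpha>\frac d{d+1}$ and fails for smaller $\alpha$, by \cite{Bo16,DGL,DZ} and Rogers \cite{Ro}.

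A proof of the restriction conjecture has recently been released by OpenAI, first for $d=2$ \cite{OA3} and then in all dimensions \cite{OALS,OAn}. For $g$ supported in $[-1,1]^d$ let
$$\cE g(x,t)=\int g(y)\,e^{it|y|^2-i\langle x,y\rangle}dy .$$

\begin{thmR}[\cite{OA3,OALS,OAn}]
If $p>p_\circ$, then $\|\cE g\|_{L^p(\R^{n})}\lc\|g\|_p$.
\end{thmR}

This settles \eqref{besov} for $r\ge p>p_\circ$. It leaves open the maximal inequality for $2<p<p_\circ$, where $\cE$ is unbounded. We know of no exponent in this interval, in any dimension $d\ge2$, for which the sharp regularity appears in the literature. We determine it near both ends of the interval. Our first result is that the conjectured estimate persists beyond the restriction exponent.

\begin{theorem}\label{beyond}
There is $p^*=p^*(d)<p_\circ$ such that
$$\big\|\sup_{t\in I}|e^{it\Delta}f|\big\|_{L^p(\R^d)}\lc\|f\|_{B^p_{d(1-2/p),p}},\qquad p^*<p<\infty .$$
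Moreover \eqref{besov} holds if $\frac1p=\frac{1-\theta}{p^*}+\frac\theta{p_\circ}$ with $0<\theta\le1$, and $p_\circ/\theta<r\le\infty$.
\end{theorem}

\subsection*{\it Necessary conditions}
For $p,r\ge2$, it is shown in \cite[Proposition 1.3]{LRS} that \eqref{main} requires $\alpha\ge\max\{\alpha_{cr},0,\frac1p-\frac1r\}$. The examples of Bourgain \cite{Bo16} and Luc\`a--Rogers \cite{LR} give more, once the datum is either spread out or concentrated as much as possible.

\begin{proposition}\label{nec}
Let $1<p<\infty$, $2\le r\le\infty$, $\alpha\ge0$, and suppose that \eqref{main} holds. Then

(i) $\alpha\ge\frac1p-\frac2r+\frac1{r_\circ}$;

(ii) $\alpha\ge\frac d{d+1}\big(\frac{2d}p-d+1\big)$ if $r=\infty$.
\end{proposition}

By (i), the conjectured range for \eqref{besov} has to be cut down by the condition $p\ge\frac{2(d+1)(2d+1)}{2d^2+d+1}$, which is $p\ge30/11$ in the plane. For $p,r\ge 2$ we set
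$$\alpha(p,r)=\max\Big\{\alpha_{cr},\ 0,\ \frac1p-\frac1r,\ \frac1p-\frac2r+\frac1{r_\circ}\Big\}.$$

\subsection*{\it Results near $p=2$}

\begin{theorem}\label{near2}
There is $p_*=p_*(d)>2$ such that, for $2\le p\le p_*$ and $2\le r\le\infty$, the estimate \eqref{main} holds if $\alpha>\alpha(p,r)$ and fails if $\alpha<\alpha(p,r)$.
\end{theorem}

This also gives the critical exponent in Carleson's convergence problem \cite{Ca} for data in $L^p_s$, a question recently considered by Pan, Sun and Tan \cite{PST}. Put
$$s(p)=\begin{cases}\frac{d}{2(d+1)}\big(\frac{2d}p-d+1\big),&p\le2,\\[2pt] \frac1{2p}+\frac{d-1}{4(d+1)},&p\ge2.\end{cases}$$

\begin{corollary}\label{carleson}
Let $1<p\le p_*$.

(i) For $r=\infty$, \eqref{main} holds if $\alpha>2s(p)$ and fails if $\alpha<2s(p)$.

(ii) If $s>s(p)$, then $e^{it\Delta}f\to f$ almost everywhere as $t\to0^+$, for every compactly supported $f\in L^p_s$. This is false if $0\le s<s(p)$.
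\end{corollary}

In particular, compactly supported H\"older continuous data need strictly less smoothness than the $\frac d{2(d+1)}$ derivatives required in the $L^2$ scale.

\subsection*{\it Connection with adjoint restriction estimates}
A function $w\ge0$ on $\R^n$ is called \emph{$a$-dimensional with constant $\gamma$} if $\int_Bw\le\gamma\rho^a$ for all balls $B$ of radius $\rho\ge1$. We use the same term for a union $X$ of unit lattice cubes, with $w=\chi_X$. Theorems \ref{beyond} and \ref{near2} will be deduced from the following.

\begin{theorem}\label{weighted}
(i) For every $a<n$ there is $p(a)<p_\circ$ such that
$$\|\cE g\|_{L^p(X)}\le C_{p,a,\gamma}\|g\|_p,\qquad p>p(a),$$
whenever $X\subset\R^n$ is $a$-dimensional with constant $\gamma$.

(ii) There is $p_*\in(2,p_\circ)$ with the following property. Let $w$ be $d$-dimensional with constant $1$ and supported in a ball of radius $R\ge1$, and let $|g|\le\chi_E$. Then, for $2\le p\le p_*$ and $\eps>0$,
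$$\int|\cE g|^2w^{2/n}\lc_\eps R^{\frac dn-(d+\frac12)(1-\frac2p)+\eps}\,\|w\|_1^{1-2/p}\,|E|^{2/p}.$$
\end{theorem}

The main step is Proposition \ref{gain}, which says that the multilinear restriction inequality is never close to equality on a large set of dimension less than $n$. Its proof uses He's extension \cite{He} of Bourgain's discretized projection theorem \cite{Bo10}, and local entropies in the manner of Hochman and Shmerkin \cite{HS}. In the plane, the link between such estimates and Furstenberg sets goes back to Wolff \cite{Wo}, and Wu \cite{Wu} used it to improve the transversal part of a weighted $L^2$ estimate. The endpoint of Carleson's problem in $H^s$ has been announced in \cite{OAC}; we have not compared Proposition \ref{gain} with the proofs given there.

Our results are incomplete in two respects. The exponents $p_*$ and $p^*$ come from a compactness argument and are not explicit. For $p_*<p\le p^*$ we expect $\alpha(p,r)$ to remain the critical regularity, but we do not prove this. Also, Theorem R is so far available only in preprints. It enters Theorem \ref{weighted} only through \eqref{G}; Propositions \ref{nec} and \ref{gain} are independent of it.

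\medskip
{\it Organization of this paper.} The examples are in \S\ref{secnec} and the multilinear estimate is in \S\ref{secgain}. In \S\ref{secred} we reduce weighted inequalities to transversal pieces. Theorem \ref{weighted} is proved in \S\ref{secw}, and \S\ref{secS} returns to the Schr\"odinger operator.

\medskip
{\it Notation.} We write $A\lc B$ if $A\le CB$, and $A\approx B$ if also $B\lc A$. For a cube $B\subset\R^n$ of side $h$, $\psi_B$ is a Schwartz function adapted to $B$, with $|\psi_B|\approx1$ on $B$ and Fourier support in $\{|\xi|\le1/h\}$. We set $e_B(F)=|B|^{-1}\|\psi_BF\|_2^2$. A ball of radius $O(R)$ is denoted by $B_R$.

\section{Proof of Proposition \ref{nec}}\label{secnec}

Let $N$ be a large integer, $R=N^{2n}$, and let $c>0$ be a small constant. Fix $\psi\in C_c^\infty(\R)$ with $\psi(0)=1$. Both examples have the form
$$f(x)=e^{ix_1}\psi(R^{-1/2}x_1)\prod_{j=2}^df_j(x_j).$$
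The evolution of the first factor has modulus at least $1/2$ when
\begin{equation}\label{window}
cR/2\le x_1\le cR,\qquad |x_1-2t|\le cR^{1/2}.
\end{equation}

\begin{lemma}\label{random}
Let $\zeta,\theta$ be independent and uniformly distributed in $(\R/\mathbb Z)^{d-1}$, and let $\mathcal M$ be a set of $\approx N^{d-1}$ integers. With probability $\gc1$ there is $m\in\mathcal M$ with $\dist(\zeta-m\theta,\mathbb Z^{d-1})\le c/N$.
\end{lemma}

\begin{proof}
The events in question have probability $\approx N^{1-d}$ and are pairwise independent. The number of them which occur thus has first and second moments $\approx1$. Apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{\it The condition (i)}
For $\theta\in[0,1]^{d-1}$ let
$$f_j(x)=\psi(x/R)\,e^{i\theta_jx/2N}\sum_{k=1}^Ne^{i(kx/N+2\pi\sqrt2k^2)} .$$
By Weyl's inequality and summation by parts, the sum and each of its derivatives are $O(N^{1/2+\eps})$. Hence $f$ and each of its derivatives have $L^p$ norm $\lc R^{\eps}N^{(d-1)/2}R^{(d-1/2)/p}$.

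For $|x|,t\le cR$, the function $e^{it\partial_x^2}f_j$ is a unimodular multiple of
$$\sum_{k=1}^N(1+O(c))\exp\Big(ik\Big(\frac xN-\frac{t\theta_j}{N^2}\Big)+ik^2\Big(2\pi\sqrt2-\frac t{N^2}\Big)\Big).$$
Let $t_m=2\pi N^2(m+\sqrt2)$ and $\zeta_j=\frac{x_j}{2\pi N}-\sqrt2\theta_j$. If $|t-t_m|\le c$, the phase at $x_j$ is $2\pi k(\zeta_j-m\theta_j)+O(c)$ modulo $2\pi$. For each $x_1\in[cR/2,cR]$ there are $\approx R^{1/2}N^{-2}=N^{d-1}$ values of $m$ for which all these $t$ satisfy \eqref{window}. By Lemma \ref{random} and Fubini's theorem we can fix $\theta$ so that, for $x$ in a set of measure $\gc R^d$, we have $|Uf(x,t)|\gc N^{d-1}$ on a time interval of length $c$.

Testing \eqref{main} with $f(R^{1/2}\cdot)$ gives $R^{\frac1{2p}-\frac1r}N^{\frac{d-1}2}\lc R^{\frac\alpha2+\eps}$, which is (i).

\subsection{\it The condition (ii)}
This is a pseudo-conformal variant; cf.\ \cite{DG}. Let $\varphi\ge0$ be smooth, supported in $[-c^2,c^2]$, with integral $1$. Put $Y=R/N$ and
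$$f_j(x)=\sum_{k=1}^Ne^{2\pi ik\zeta_j}\varphi(x-kY).$$
Now $f$ and its derivatives have $L^p$ norm $\lc(R^{1/2}N^{d-1})^{1/p}$. For $0\le x\le R$ and $t$ as in \eqref{window}, the explicit kernel gives
$$|e^{it\partial_x^2}f_j(x)|\approx R^{-1/2}\Big|\sum_{k=1}^N(1+O(c))\exp\Big(2\pi ik\zeta_j+i\frac{k^2Y^2-2kYx}{4t}\Big)\Big| .$$
At $t_m=Y^2/(8\pi m)$ the phase at $x_j$ is $2\pi k(\zeta_j-m\theta_j)$ modulo $2\pi$, where $\theta_j=2x_j/Y$. The relevant $t_m$ are again $\approx N^2$ apart. By Lemma \ref{random}, for suitable $\zeta$ we have $\sup_m|Uf(x,t_m)|\gc(NR^{-1/2})^{d-1}$ on a set of measure $\gc R^d$. Rescaling as before, we get $\frac\alpha2\ge\frac{d^2}{np}-\frac{d(d-1)}{2n}$, which is (ii). \qed

\section{A gain in the multilinear restriction inequality}\label{secgain}

Let $\Sigma(y)=(-y,|y|^2)$ and let $v(y)$ be the unit normal, parallel to $(2y,1)$. Subsets $\tau_1,\dots,\tau_n$ of a fixed ball in $\R^d$ are \emph{$\nu$-transversal} if $|\det(v(y_1),\dots,v(y_n))|\ge\nu$ for all $y_i\in\tau_i$. Functions $F_1,\dots,F_n\in L^2(\R^n)$ are \emph{$(\nu,R)$-transversal} if, for such sets, $\widehat{F_i}$ is supported within $O(1/R)$ of $\Sigma(\tau_i)$.

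The theorem of Bennett, Carbery and Tao \cite{BCT} states that then
\begin{equation}\label{bct}
\int_{B_R}\prod_{i=1}^n|F_i|^{2/d}\lc_{\nu,\eps}R^{n+\eps}\prod_{i=1}^n\big(R^{-n}\|F_i\|_2^2\big)^{1/d}.
\end{equation}
By H\"older's inequality, for $X\subset B_R$,
\begin{equation}\label{holder}
\int_X\prod_i|F_i|^{2/n}\lc_{\nu,\eps}R^{-1+\eps}|X|^{1/n}\prod_i\|F_i\|_2^{2/n}.
\end{equation}

\begin{proposition}\label{gain}
Let $d\le a<n$. There is $c=c(d,a)>0$, independent of $\nu$, with the following property. Let $X\subset B_R$ be $a$-dimensional with constant $R^c$, and let $N\ge\max\{|X|,R^{d/4}\}$. Then, for $(\nu,R)$-transversal functions,
$$\int_X\prod_i|F_i|^{2/n}\le C_\nu R^{-1-c}N^{1/n}\prod_i\|F_i\|_2^{2/n}.$$
\end{proposition}

\subsection{\it Tools}
By Khintchine's inequality, \eqref{bct} extends to Hilbert space valued functions. Applying this to weighted families of translates of the $F_i$, we get
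\begin{equation}\label{avg}
\sum_B|B|\prod_ie_B(F_i)^{1/d}\lc_{\nu,\eps}R^{n+\eps}\prod_i\big(R^{-n}\|F_i\|_2^2\big)^{1/d},
\end{equation}
where $B$ runs over the dyadic cubes of a given side $h\in[1,R]$ which meet $B_R$.

We use the following form of the theorem of Du and Zhang \cite{DZ}. If $X$ is $a$-dimensional with constant $\gamma\ge1$, $B$ has side $h$, and $\widehat F$ is supported within $O(1/h)$ of a bounded part of $\Sigma$, then
\begin{equation}\label{dz}
\int_{X\cap B}|F|^2\lc_\eps\gamma\,h^{n-1+a/n+\eps}e_B(F).
\end{equation}

We also use the theorem of Bennett, Bez, Flock and Lee \cite[Theorem 1.3]{BBFL}. Let $S_i\subset\R^n$ be submanifolds, and suppose that the orthogonal projections onto their tangent spaces at given points, with exponents $q_i$, have finite Brascamp--Lieb constant. If $\widehat{F_i}$ is supported within $O(1/h)$ of a sufficiently small piece of $S_i$ around its point, then
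\begin{equation}\label{bl}
\int_{B_h}\prod_i|F_i|^{2q_i}\lc_\eps h^{n+\eps}\prod_i\big(h^{-n}\|F_i\|_2^2\big)^{q_i}.
\end{equation}

Finally, let $\mathcal N_\delta$ denote the $\delta$-covering number and $\pi_v$ the projection onto $v^\perp$.

\begin{thmH}[{\cite[Theorem 1]{He}}]
Given $0<\zeta<n$ and $\kappa>0$, there is $\eps>0$ such that the following holds for small $\delta$. Let $A$ lie in the unit ball of $\R^n$, with $\mathcal N_\delta(A)\ge\delta^{-\zeta+\eps}$, and let $\mu$ be a probability measure on $S^{n-1}$. Suppose that
$$\mathcal N_\delta(A\cap B(z,u))\le\delta^{-\eps}u^\kappa\mathcal N_\delta(A),\qquad\mu\{v:|\langle v,e\rangle|\le u\}\le\delta^{-\eps}u^\kappa$$
for all $u\ge\delta$, $z\in\R^n$ and $e\in S^{n-1}$. Then, for $v$ outside a set of $\mu$-measure at most $\delta^\eps$, every $A'\subset A$ with $\mathcal N_\delta(A')\ge\delta^\eps\mathcal N_\delta(A)$ satisfies $\mathcal N_\delta(\pi_vA')\ge\delta^{-\frac dn\zeta-\eps}$.
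\end{thmH}

The next lemma will supply the hypothesis on $\mu$. From now on $\kappa=\frac{n-a}{2nd}$.

\begin{lemma}\label{slab}
Let $F_1,\dots,F_n$ be $(\nu,R)$-transversal, and suppose that one of the $\tau_i$ lies within $O(1/h)$ of an affine hyperplane, where $1\le h\le R$. If $X\subset B_R$ is $a$-dimensional with constant $\gamma\ge1$, then
$$\int_X\prod_i|F_i|^{2/d}\lc_{\nu,\eps}\gamma\,h^{-2\kappa}R^{n+\eps}\prod_i\big(R^{-n}\|F_i\|_2^2\big)^{1/d}.$$
\end{lemma}

\begin{proof}
We may assume that $h$ is large and, after splitting into $O_\nu(1)$ pieces, that the $\tau_i$ are small. Say $\tau_1$ is close to the hyperplane $P$, with unit normal $e$. Let $v_i=v(y_i)$, with $y_1\in P$ close to $\tau_1$ and $y_i\in\tau_i$ for $i>1$.

Expand $(e,0)$ in the basis $v_1,\dots,v_n$. It makes an angle $\gc1$ with $v_1$, so the coefficient of some $v_j$, $j\ne1$, has modulus $\gc1$. Thus $(e,0)$ and the $v_i$, $i\neq j$, form a basis. The normal space of $\Sigma(P)$ at $\Sigma(y_1)$ is spanned by $v_1$ and $(e,0)$. Consider the $d$ manifolds $\Sigma(P)$ and $\Sigma(\tau_i)$, $i\ne1,j$. Their normal spaces have direct sum $\R^n$, so the Loomis--Whitney inequality shows that the Brascamp--Lieb constant with exponents $\frac1{d-1}$ is finite. By \eqref{bl}, for every cube $B$ of side $h$,
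$$\int_B\prod_{i\ne j}|F_i|^{2/(d-1)}\lc h^{n+\eps}\prod_{i\ne j}e_B(F_i)^{1/(d-1)}.$$
The constant is uniform, since we can normalize $P$ by a rotation and a Galilean transformation, and the points $y_i$ then range over a compact set.

Combine this with \eqref{dz} for $F_j$, using H\"older's inequality with exponents $\frac d{d-1}$ and $d$. We get
$$\int_{X\cap B}\prod_i|F_i|^{2/d}\lc\gamma\,h^{-2\kappa+\eps}|B|\prod_ie_B(F_i)^{1/d}.$$
Now sum over $B$ by \eqref{avg}.
\end{proof}

\subsection{\it Proof of Proposition \ref{gain}}
Suppose that the proposition is false. Then, for a sequence $c\to0$, there are values of $\nu$ and counterexamples with arbitrarily large $R$. We take $R$ so large at each stage that constants depending on $\nu$, and the losses $R^\eps$ above, are all $R^{o(1)}$. We write $A\lessapprox B$ for $A\le R^{o(1)}B$, and $A\simeq B$ if also $B\lessapprox A$. We pass to subsequences freely. Normalize $\|F_i\|_2^2=R^n$.

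\subsubsection*{Step 1: regularization}
By H\"older's inequality on unit cubes and pigeonholing, we may shrink $X$ so that the integrals of $\prod|F_i|^{2/d}$ over its unit cubes are all comparable to one number $A$, with $A^{d/n}|X|\gtrapprox R^dN^{1/n}$. Since $A|X|\lessapprox R^n$ by \eqref{bct}, it follows that
$$|X|\simeq N,\qquad\int_X\prod_i|F_i|^{2/d}\simeq R^n .$$

Next we pigeonhole the branching numbers of $X$ at the scales $R^{j/J}$, from the bottom up, with $J\to\infty$ slowly. This preserves the last display. We obtain a nondecreasing $n$-Lipschitz function $b$ on $[0,1]$ such that every dyadic cube of side $\approx R^\sigma$ which meets $X$ contains $R^{b(\sigma)+o(1)}$ of its unit cubes. By hypothesis
\begin{equation}\label{b}
0\le b(\sigma)\le a\sigma,\qquad b(1)\ge d/4 .
\end{equation}
We shall show that this is impossible.

\subsubsection*{Step 2: random tubes}
Fix $\sigma_0\in(0,\frac12]$, to be chosen later, and a dyadic $\rho\approx R^{\sigma_0}$. By \eqref{avg} there is a dyadic cube $B$ of side $\rho^2$ with $\int_{X\cap B}\prod|F_i|^{2/d}\gtrapprox|B|\prod e_B(F_i)^{1/d}$. Replace $F_i$ by $e_B(F_i)^{-1/2}\psi_BF_i$. Let $N_0$ be the number of dyadic $\rho$-cubes $Q\subset B$ which meet $X$. By Step 1, each of them satisfies
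\begin{equation}\label{eachQ}
\int_{X\cap Q}\prod_i|F_i|^{2/d}\gtrapprox\rho^{2n}/N_0 .
\end{equation}

Take the standard wave packet decompositions $F_i=\sum_{T\in\mathbb T_i}F_T$. The tube $T$ has radius $\simeq\rho$, length $\simeq\rho^2$ and direction $v(y_T)$, and $\widehat{F_T}$ is supported within $O(1/\rho)$ of $\Sigma(y_T)$. On $Q$, the tubes which miss $Q$ contribute $O(R^{-100n})$. There are numbers $c_T\ge0$ with
$$\sum_{T\in\mathbb T_i}c_T\lessapprox\rho^d,\qquad e_Q\Big(\sum_{T\in\mathbb W}F_T\Big)\lessapprox\sum_{T\in\mathbb W}c_T$$
for every family $\mathbb W\subset\mathbb T_i$ of tubes meeting $Q$.

Let $\mu_i(Q)$ be the sum of $c_T$ over the $T\in\mathbb T_i$ which meet $Q$. By \eqref{eachQ} and \eqref{bct}, $\prod\mu_i(Q)^{1/d}\gtrapprox\rho^n/N_0$. On the other hand, the multilinear Kakeya inequality \cite{BCT} gives
$$\sum_Q\prod_i\mu_i(Q)^{1/d}\lessapprox\prod_i\Big(\sum_{T\in\mathbb T_i}c_T\Big)^{1/d}\lessapprox\rho^n .$$
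Hence there are numbers $m_i$ and a family $\mathcal Q$ of $\simeq N_0$ of these cubes with
\begin{equation}\label{tight}
\mu_i(Q)\approx m_i\quad(Q\in\mathcal Q),\qquad\prod_im_i^{1/d}\simeq\rho^n/N_0 .
\end{equation}

Fix $Q\in\mathcal Q$ and $i$, and consider the tubes of $\mathbb T_i$ which meet $Q$. Let $h_0=R^{o(1)}$ be a parameter. Suppose that, for some dyadic $h\in[h_0,\rho]$ and some hyperplane, the tubes with $y_T$ within $1/h$ of the hyperplane have total weight $\sum c_T\ge h^{-\kappa}\mu_i(Q)$. Then we remove them as one group. We repeat this as long as possible and call the remaining family $\mathbb T_i(Q)$.

There are at most $h^\kappa$ groups for each $h$. Since $2/d\le1$, Lemma \ref{slab} and \eqref{tight} show that the removed groups contribute $\lessapprox h_0^{-\kappa}\rho^{2n}/N_0$ to \eqref{eachQ}. We choose $h_0=R^{o(1)}$ so large that this is less than half of the left side of \eqref{eachQ}. Applying \eqref{bct} to the remainder, we find that $\sum_{T\in\mathbb T_i(Q)}c_T\simeq m_i$.

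Let $\bx$ be uniformly distributed on $\mathcal Q$. Given $\bx$, choose $\bT_i\in\mathbb T_i(\bx)$, independently for $i=1,\dots,n$, with probabilities proportional to $c_T$. By construction, the direction $v(\bT_i)$ satisfies
\begin{equation}\label{nonconc}
\mathbb P\big(|\langle v(\bT_i),e\rangle|\le1/h\ \big|\ \bx\big)\lessapprox h^{-\kappa},\qquad1\le h\le\rho,\quad e\in S^{n-1}.
\end{equation}

Let $H$ denote Shannon entropy, with logarithms to base $R$. We have $\mathbb P(\bx=Q,\bT_i=T)\lessapprox c_T/(N_0m_i)$. Therefore, by Jensen's inequality,
$$H(\bx|\bT_i)\ge\sum_T\mathbb P(\bT_i=T)\log\frac{N_0m_i\,\mathbb P(\bT_i=T)}{c_T}-o(1)\ge\log\frac{N_0m_i}{\rho^d}-o(1).$$
Summing in $i$ and using \eqref{tight}, we obtain
\begin{equation}\label{lower}
\sum_iH(\bx|\bT_i)\ge\log N_0-o(1)=b(2\sigma_0)-b(\sigma_0)-o(1).
\end{equation}

\subsubsection*{Step 3: equality at all scales}
For $\sigma_0\le\sigma\le2\sigma_0$ let $\bx_\sigma$ be the dyadic cube of side $\approx R^\sigma$ containing $\bx$. For $\sigma<\sigma'$ we have
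$$H(\bx_\sigma|\bx_{\sigma'})=b(\sigma')-b(\sigma)+o(1).$$
Indeed, the upper bound follows by counting, both sides are additive in the interval, and equality holds for $[\sigma_0,2\sigma_0]$. We claim that also
\begin{equation}\label{equal}
\sum_iH(\bx_\sigma|\bx_{\sigma'},\bT_i)=b(\sigma')-b(\sigma)+o(1).
\end{equation}
By additivity and \eqref{lower}, it suffices to prove the upper bound.

Consider an interval $[\sigma,\sigma+\ell]$. Let $\bv_i$ be $v(\bT_i)$ rounded to precision $R^{-\ell}$, and let $\bv=(\bv_1,\dots,\bv_n)$. Let $\bp_i$ be the cell of side $R^\sigma$ in $\bv_i^\perp$ which contains the projection of the centre of $\bx_\sigma$, and put
$$\Pi_i=H(\bp_i|\bx_{\sigma+\ell},\bv_i).$$
The cell $\bp_i$ is a function of $(\bx_\sigma,\bv_i)$, and $(\bx_{\sigma+\ell},\bT_i)$ determines it up to $R^{o(1)}$ possibilities. Hence
\begin{equation}\label{proj}
\begin{aligned}
H(\bx_\sigma|\bx_{\sigma+\ell},\bT_i)&\le H(\bx_\sigma|\bx_{\sigma+\ell},\bv_i,\bp_i)+o(1)\\
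&\le H(\bx_\sigma|\bx_{\sigma+\ell})-\Pi_i+o(1).
\end{aligned}
\end{equation}

The mutual information
$$\iota(\sigma)=H(\bx_\sigma|\bx_{\sigma+\ell})-H(\bx_\sigma|\bx_{\sigma+\ell},\bv)=H(\bv|\bx_{\sigma+\ell})-H(\bv|\bx_\sigma)$$
is nonnegative and telescopes. Over any chain of consecutive intervals of length $\ell$,
\begin{equation}\label{tele}
\sum\iota(\sigma)\le H(\bv)\le nd\,\ell+o(1).
\end{equation}
The entropy form of the Loomis--Whitney inequality, applied conditionally on $(\bx_{\sigma+\ell},\bv)$, gives $\sum_i\Pi_i\ge d\,H(\bx_\sigma|\bx_{\sigma+\ell},\bv)-o(1)$. With \eqref{proj} this yields
$$\sum_iH(\bx_\sigma|\bx_{\sigma+\ell},\bT_i)\le b(\sigma+\ell)-b(\sigma)+d\,\iota(\sigma)+o(1).$$
Split the interval in \eqref{equal} into pieces of length $\ell$, add, and use \eqref{tele}. As $\ell$ can be taken arbitrarily small, \eqref{equal} follows.

\subsubsection*{Step 4: $b'$ takes only the values $0$ and $n$}
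Suppose that $b'(\sigma^*)=\zeta\in(0,n)$ for some $\sigma^*\in(0,1)$. Choose $\sigma_0\le\frac12$ with $\sigma_0<\sigma^*<2\sigma_0$. Let $\eps$ be given by Theorem H for $\zeta$ and $\min\{\kappa,\zeta\}$. Let $\eta>0$ be small in terms of $\eps$, and let $J>nd/\eta$ be an integer. Take $\ell$ so small that $[\sigma^*,\sigma^*+J\ell]\subset[\sigma_0,2\sigma_0]$, and that on this interval $b$ is within $\eta\ell$ of its tangent line.

By \eqref{tele}, one of the $J$ subintervals $[\sigma,\sigma+\ell]$ has $\iota(\sigma)\le\eta\ell$. On it, \eqref{equal} and \eqref{proj} give $\sum_i\Pi_i\le d\,(b(\sigma+\ell)-b(\sigma))+o(1)$. So, for some $i$,
\begin{equation}\label{small}
\Pi_i\le\big(\tfrac dn\zeta+3\eta\big)\ell .
\end{equation}

Let $\delta=R^{-\ell}$. For each value $P$ of $\bx_{\sigma+\ell}$, let $A_P$ be the set of $R^\sigma$-cubes in $P$ which meet $X$, and let $\mu_P$ be the conditional law of $\bv_i$. After rescaling $P$ to unit size, $A_P$ and $\mu_P$ satisfy the hypotheses of Theorem H, by Step 1 and \eqref{nonconc}. The deficiency
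$$\log\#A_P-H(\bx_\sigma\,|\,\bx_{\sigma+\ell}=P,\ \bv_i=v)$$
is nonnegative and has mean at most $\iota(\sigma)+o(1)$. Thus, with probability $1-O(\sqrt\eta)$, it is at most $\sqrt\eta\,\ell$ and $v$ is not exceptional for $A_P$.

Fix such a pair $(P,v)$. Let $A'\subset A_P$ consist of the cubes whose cell $\bp_i$ has conditional probability at least $\delta^{\frac dn\zeta+\frac\eps2}$. There are at most $\delta^{-\frac dn\zeta-\frac\eps2}$ such cells, so Theorem H gives $\#A'\lc\delta^\eps\#A_P$. The bound on the deficiency then shows that $A'$ has conditional probability $O(\sqrt\eta/\eps)$. Consequently
$$\Pi_i\ge\big(1-O(\sqrt\eta/\eps)\big)\big(\tfrac dn\zeta+\tfrac\eps2\big)\ell ,$$
which contradicts \eqref{small} for small $\eta$.

\subsubsection*{Step 5: a bush argument}
By Step 4 and \eqref{b}, there is $\sigma_1>0$ with $b'(\sigma_1)=0$ and $b(\sigma_1)<b(1)$. If $b$ is constant on an interval to the right of $\sigma_1$, we move $\sigma_1$ close to the right end of the maximal such interval. We may therefore assume that $b(\sigma_3)>b(\sigma_1)$ for some $\sigma_3\le\min\{2\sigma_1,1\}$. Take $\sigma_0=\sigma_3/2$ and
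$$0<\eta<\min\Big\{\frac\kappa2,\ \frac{b(\sigma_3)-b(\sigma_1)}{\sigma_3-\sigma_1}\Big\}.$$
Let $\sigma_2$ be the least $\sigma>\sigma_1$ with $b(\sigma)-b(\sigma_1)=\eta(\sigma-\sigma_1)$, and let $\bar\sigma=(\sigma_1+\sigma_2)/2$. Then $\sigma_2<\sigma_3$ and $b(\sigma_2)>b(\bar\sigma)$. By \eqref{equal}, $H(\bx_{\bar\sigma}|\bx_{\sigma_2},\bT_i)$ is bounded away from zero for some $i$.

Let $\bx'$ be a copy of $\bx$ which is conditionally independent of it given $(\bx_{\sigma_2},\bT_i)$. Let $\Omega$ be the event $\dist(\bx,\bx')\ge R^{\bar\sigma}$. Since
$$H(\bx_{\bar\sigma}|\bx_{\sigma_2},\bT_i)=H(\bx_{\bar\sigma}|\bx_{\sigma_2},\bT_i,\bx')\le n\,\mathbb P(\Omega)+o(1),$$
the probability of $\Omega$ is bounded away from zero.

However, $\bT_i$ meets both $\bx$ and $\bx'$. So on $\Omega$ its direction is within $R^{\sigma_1-\bar\sigma+o(1)}$ of that of the line from $\bx$ to one of the $R^{\sigma_1}$-cubes in $\bx_{\sigma_2}$ which meet $X$. There are $R^{\eta(\sigma_2-\sigma_1)+o(1)}$ such cubes, and they are determined by $\bx$. By \eqref{nonconc},
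$$\mathbb P(\Omega)\lessapprox R^{(\eta-\kappa/2)(\sigma_2-\sigma_1)},$$
which tends to zero. This contradiction proves Proposition \ref{gain}. \qed

\section{Reduction to transversal pieces}\label{secred}

We iterate the Bourgain--Guth dichotomy \cite{BG}, as Du and Zhang do in \cite{DZ}. The weight is carried along by H\"older's inequality, in the spirit of \cite{CIW}.

Let $\omega(z)=(1+|z|)^{-M}$, with $M$ large in terms of $d$. At finitely many places $M$ is replaced by a fixed fraction of itself, without a change of notation. For a cube $B$ with centre $z_B$ and side $R$, let $\omega_B(z)=\omega((z-z_B)/R)$. For a dyadic cube $\tau\subset\R^d$ with centre $y_\tau$ and side $1/\rho\le1$, let $g_\tau=g\chi_\tau$ and
$$L_\tau(x,t)=\Big(\frac{x-2ty_\tau}\rho,\frac t{\rho^2}\Big),\qquad\omega_\tau=\rho^{-d-2}\,\omega\circ L_\tau .$$
Parabolic rescaling gives $|\cE g_\tau|=\rho^{-d/2}|\cE\widetilde g|\circ L_\tau$ with $\|\widetilde g\|_2=\|g_\tau\|_2$.

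Define
$$G_\rho=\sum_\tau|\cE g_\tau|^2*\omega_\tau ,$$
where $\tau$ runs over the cubes of side $1/\rho$. This function dominates $\sum|\cE g_\tau|^2$ up to a constant, and it is comparable to a constant on each $\rho$-cube. Translating $\cE g_\tau$ amounts to modulating $g_\tau$. Hence Theorem R, with the inequalities of Khintchine and Minkowski, gives
\begin{equation}\label{G}
\|G_\rho\|_{p/2}\lc\|g\|_p^2\quad(p>p_\circ),\qquad\|G_\rho\|_{L^{n/d}(B_R)}\lc_\eps R^\eps\|g\|_{p_\circ}^2 .
\end{equation}
For the second bound one first interpolates with $\|\cE g\|_{L^2(B_R)}\lc R^{1/2}\|g\|_2$.

Let $K$ be a large power of $2$. The \emph{children} of $\tau$ are its dyadic subcubes of side $1/(K\rho)$. We call an $n$-tuple of children transversal if it is $c_dK^{-d}$-transversal after rescaling $\tau$ to unit size. Given $w\ge0$, put $W_\tau=(w*\omega_\tau)^{2/n}$ and
$$\cT_\rho=\sum_\tau\int|\cE g_\tau|^2W_\tau,\qquad\cB_\rho=\sum_\tau\sum_{(\tau_1,\dots,\tau_n)}\int\prod_i\big(|\cE g_{\tau_i}|^{2/n}*\omega_\tau\big)\,W_\tau ,$$
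where the inner sum is over transversal tuples of children.

\begin{lemma}\label{iterate}
For each $\eps>0$ there is $K$ such that, with $\rho$ and $\bar\rho$ denoting powers of $K$,
$$\int|\cE g|^2w^{2/n}\lc_\eps\bar\rho^{\,\eps}\Big(\cT_{\bar\rho}+\sum_{1\le\rho<\bar\rho}\cB_\rho\Big).$$
\end{lemma}

\begin{proof}
Note that $\frac2n+\frac2{r_\circ}=1$. First let $\tau$ have unit size, and let $B$ be a cube of side $K^2$. Consider the children $\tau'$ for which $\|\cE g_{\tau'}\|_{L^{r_\circ}(B)}\ge\frac12K^{-d}\|\cE g_\tau\|_{L^{r_\circ}(B)}$. Either they include a transversal tuple, or they all lie within $O(1/K)$ of a hyperplane. In the second case we use the decoupling theorem of Bourgain and Demeter \cite{BD} in one dimension less, whose critical exponent is $r_\circ$ (see \cite[Lemma 9.3]{Gu}). Altogether
$$\|\cE g_\tau\|_{L^{r_\circ}(B)}^2\le C_\eps K^{\eps/2}\sum_{\tau'}\|\cE g_{\tau'}\|_{L^{r_\circ}(\omega_B)}^2+C_K\sum_{(\tau_1,\dots,\tau_n)}\prod_i\sup_B|\cE g_{\tau_i}|^{2/n}.$$
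The functions are band-limited, so $\sup_B|\cE g_{\tau_i}|^{2/n}\lc_K|\cE g_{\tau_i}|^{2/n}*\omega$ on $B$.

For general $\tau$ let $\Psi_\tau$ be $\omega(K^{-2}L_\tau\,\cdot)$, normalized to have integral $1$, and put
$$\mathcal I_\tau=\int(w*\Psi_\tau)^{2/n}\big(|\cE g_\tau|^{r_\circ}*\Psi_\tau\big)^{2/r_\circ}.$$
Rescale the previous inequality and take the $\ell^{r_\circ/2}$ norm in $B$, with weights given by a translate of $\Psi_\tau$. Then integrate against $(w*\Psi_\tau)^{2/n}$. By Jensen's inequality, the transversal terms contribute at most $C_K$ times the term of $\cB_\rho$ belonging to $\tau$. For the other terms, H\"older's inequality gives
\begin{multline*}
\int(w*\Psi_\tau)^{2/n}\big(|\cE g_{\tau'}|^{r_\circ}*\Psi_\tau\big)^{2/r_\circ}\\
\le\int(w*\Psi_\tau*\Psi_{\tau'})^{2/n}\big(|\cE g_{\tau'}|^{r_\circ}*\Psi_\tau*\Psi_{\tau'}\big)^{2/r_\circ}\lc\mathcal I_{\tau'},
\end{multline*}
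because $\Psi_\tau*\Psi_{\tau'}\lc\Psi_{\tau'}$ uniformly in $K$. For large $K$ we thus have
$$\sum_\tau\mathcal I_\tau\le K^\eps\sum_{\tau'}\mathcal I_{\tau'}+C_K\cB_\rho .$$
Iterate this from $\rho=1$ to $\bar\rho$. At $\rho=1$, H\"older's inequality gives $\int|\cE g|^2w^{2/n}\lc\sum_\tau\mathcal I_\tau$. At $\bar\rho$, the band-limitedness of $\cE g_\tau$ gives $\sum_\tau\mathcal I_\tau\lc_K\cT_{\bar\rho}$.
\end{proof}

We record two further bounds. By Jensen's inequality and the inequality between the arithmetic and geometric means,
\begin{equation}\label{BT}
\cB_\rho\lc_K\cT_{K\rho}.
\end{equation}
Let $\chi_\rho(z)=(1+\rho^{-2}\dist(z,\operatorname{supp}w))^{-M}$. Since $|L_\tau z|\gc\rho^{-2}|z|$, part of the decay of $\omega_\tau$ can be used to extract a factor $\chi_\rho$ from $W_\tau$. H\"older's inequality then gives
\begin{equation}\label{T}
\cT_\rho\lc\Big(\int G_\rho\,w\Big)^{2/n}\Big(\int G_\rho\,\chi_\rho\Big)^{1-2/n}.
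\end{equation}

\section{Proof of Theorem \ref{weighted}}\label{secw}

\subsection{\it Proof of (i)}
We may assume that $d\le a<n$ and that $X$ is bounded. Let $|g|\le\chi_E$, and suppose that $\|\cE g\|_{L^2(Q)}\ge A$ for every unit cube $Q\subset X$. It suffices to find $p<p_\circ$ for which
\begin{equation}\label{rwt}
A^p|X|\lc|E| .
\end{equation}
Indeed, interpolation with the $L^\infty$ bound then controls $\sum_{Q\subset X}\|\cE g\|_{L^2(Q)}^p$ for all larger $p$. The same bound holds for all translates of $X$, and $\cE g$ is band-limited, so
\begin{equation}\label{sup}
\sum_{Q\subset X}\sup_Q|\cE g|^p\lc\|g\|_p^p .
\end{equation}

Call a dyadic cube $B$ of side $R\ge1$ \emph{heavy} if $|X\cap B|\ge R^{d/4}$. The maximal heavy cubes cover $X$. Let $X_R$ be the part of $X$ in those of side $R$. No larger dyadic cube which meets $X_R$ is heavy. Smooth measures on $\Sigma$ have Fourier decay $O(|z|^{-d/2})$, so the $TT^*$ argument and Schur's test give
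\begin{equation}\label{L2}
A^2|X_R|\lc R^n|E| .
\end{equation}

We claim that there is $c_1=c_1(d,a)\in(0,1)$ such that every heavy cube $B$ of side $R$ satisfies
\begin{equation}\label{claim}
A^2|X\cap B|^{d/n}\lc R^{-c_1}\Gamma_B,\qquad\text{where }\ \Gamma_B=\sum_{1\le\rho\le R}\|G_\rho\,\omega_B\|_{n/d},
\end{equation}
the sum being over dyadic $\rho$.

Assume this for the moment, and let $p_1>p_\circ$ satisfy $d-2n/p_1\le c_1/4$. By H\"older's inequality,
$$A^2|X\cap B|^{2/p_1}\lc R^{-3c_1/4}\sum_\rho\|G_\rho\,\omega_B\|_{p_1/2}.$$
Raise this to the power $p_1/2$, sum over $B$, and use \eqref{G}. We obtain $A^{p_1}|X_R|\lc R^{-c_1/2}|E|$. Now take a geometric mean with \eqref{L2}, giving the latter the weight $\theta=c_1/(8n)$. Then
$$A^p|X_R|\lc R^{-c_1/4}|E|,\qquad p=(1-\theta)p_1+2\theta .$$
Since $\theta$ does not depend on $p_1$, we have $p<p_\circ$ when $p_1$ is close to $p_\circ$. Summing in $R$ gives \eqref{rwt}.

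It remains to prove \eqref{claim}. For bounded $R$ it follows from $|\cE g|^2\lc G_1$, so let $R$ be large. Fix $J$ with $(1+\frac1{2d})^J\frac{n-a}2>n$. We shall choose $\sigma>0$ small and then $\eps>0$ much smaller, both depending only on $d$ and $a$. Let $K$ be as in Lemma \ref{iterate}. Put $\rho_j=\rho_0^{2^j}$ for $0\le j\le J$, where $\rho_0$ is the largest power of $K$ for which $\rho_J\le R^\sigma$.

By pigeonholing there is a union of unit cubes $Y\subset X\cap B$, with $|Y|\gc(\log R)^{-J-1}|X\cap B|$, which has density $\approx\rho_j^{-a_j}$ in each dyadic $\rho_j$-cube that it meets. As $X$ is $a$-dimensional, we may take $\frac{n-a}2\le a_j\le n$. So there is $j<J$ with
\begin{equation}\label{aj}
a_{j+1}\le\big(1+\tfrac1{2d}\big)a_j .
\end{equation}
Apply Lemma \ref{iterate} with $w=\chi_Y$ and $\bar\rho=\rho_j$. Its left side is at least $A^2|Y|$.

\subsubsection*{The term $\cT_{\bar\rho}$}
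The $\bar\rho$-cubes which meet $Y$ have total measure $\approx|Y|\bar\rho^{\,a_j}$. The $\bar\rho^{\,2}$-cubes which meet $Y$ have total measure $\approx|Y|\bar\rho^{\,2a_{j+1}}$. Since $G_{\bar\rho}$ is essentially constant on the former,
$$\int_YG_{\bar\rho}\lc\bar\rho^{\,-a_j}\big(|Y|\bar\rho^{\,a_j}\big)^{1/n}\Gamma_B,\qquad\int G_{\bar\rho}\,\chi_{\bar\rho}\lc\big(|Y|\bar\rho^{\,2a_{j+1}}\big)^{1/n}\Gamma_B .$$
By \eqref{T} and \eqref{aj},
$$\cT_{\bar\rho}\lc\bar\rho^{\,-(2da_j-2(d-1)a_{j+1})/n^2}|Y|^{1/n}\Gamma_B\lc\rho_0^{-(n-a)/(2n^2)}|Y|^{1/n}\Gamma_B .$$

\subsubsection*{The terms $\cB_\rho$}
Here $\rho\le R^\sigma$, and we allow losses $\rho^C$ with $C=C(d)$. As $2/n\le1$, we have $W_\tau\lc\rho^C\chi_Y*\omega_\tau$. So each of the $O(\rho^d)$ terms of $\cB_\rho$ is at most $\rho^C$ times an average, over translations $z_i$ with rapidly decaying weights, of
$$\int_Y\prod_i|\cE g_{\tau_i}(z+z_i)|^{2/n}dz .$$
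Change variables by $L_\tau$. The unit cubes which meet $L_\tau Y$ lie in a ball of radius $O(R)$, and there are $O(|Y|)$ of them. Their union is $a$-dimensional with constant $O(\rho^{2n})$, which is at most $R^c$ for small $\sigma$. Multiply the rescaled functions by a cutoff $\psi$ adapted to that ball, and apply Proposition \ref{gain} with $N\approx|X\cap B|$. Changing back,
$$\cB_\rho\lc\rho^CR^{-1-c}|X\cap B|^{1/n}\int G_{K\rho}\,\omega_B\lc R^{C\sigma-c}|X\cap B|^{1/n}\Gamma_B .$$

Choose $\sigma$ so that also $C\sigma\le c/2$. Since $\rho_0\approx R^{\sigma2^{-J}}$, all the terms gain a fixed power of $R$. For small $\eps$ this gain absorbs $\bar\rho^{\,\eps}$ and the logarithms, and \eqref{claim} follows. \qed

\subsection{\it Proof of (ii)}
Assume that the ball is centred at the origin. Apply Lemma \ref{iterate} with $\bar\rho$ the largest power of $K$ not exceeding $R^{1/2}$. For $\rho\le\bar\rho$ write $R_1=R/\rho^2$. We bound each term in two ways.

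The first bound is
\begin{equation}\label{first}
\cT_{\bar\rho}\lc R^{d/n}|E|,\qquad\cB_\rho\lc R_1^{-c_2}R^{d/n}|E|,
\end{equation}
where $c_2=c/(4n)$ and $c=c(d,d)$ is from Proposition \ref{gain}.

The preimage under $L_\tau$ of a ball of radius $h\ge1$ is covered by $O(\rho)$ balls of radius $\rho h$. Hence $\widetilde w=\rho\,(w*\omega_\tau)\circ L_\tau^{-1}$ is $d$-dimensional with constant $O(1)$. It is essentially constant on unit cubes, and in particular bounded. On the slab $|t-jR_1|\le R_1$ its constant is $O((1+|j|)^{-M})$, so it is enough to treat one such slab. The bound for $\cT_{\bar\rho}$ now follows from $W_\tau\lc R^{-1/n}$ and Plancherel's theorem.

After rescaling, a term of $\cB_\rho$ is an average, over modulations of the $\widetilde g_i$, of
$$\rho^{2-2/n}\int\prod_i|\cE\widetilde g_i|^{2/n}\,\widetilde w^{2/n},\qquad\|\widetilde g_i\|_2=\|g_{\tau_i}\|_2 .$$
We have $\widetilde w^{2/n}\lc\sum_{k\ge0}2^{-k}\chi_{X_k}$, where $X_k$ is $d$-dimensional with constant $\gamma_k\approx2^{kn/2}$. Let $B$ be a cube of side $R_1$. If $\gamma_k\le R_1^c$, we use Proposition \ref{gain} with $N\approx\gamma_kR_1^d$. Otherwise $2^{-k/4}\lc R_1^{-2c_2}$, and we use \eqref{holder}. In both cases
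$$2^{-k}\int_{X_k\cap B}\prod_i|\cE\widetilde g_i|^{2/n}\lc2^{-k/4}R_1^{d/n-c_2}\sum_iR_1^{-1}\|\psi_B\cE\widetilde g_i\|_2^2 .$$
Sum over $k$, over the cubes $B$ in the slab, and over $\tau$. As $\rho^{2-2/n}R_1^{d/n}=R^{d/n}$, this proves \eqref{first}.

For the second bound, note that $w$ has average $O(1/\rho)$ on each $\rho$-cube. By H\"older's inequality and \eqref{G},
$$\int G_\rho\,w\lc R^\eps|E|^{d/n}\rho^{-d/n}\|w\|_1^{1/n},$$
while $\int G_\rho\,\chi_\rho\lc R|E|$ by Plancherel's theorem. Put $Z=\|w\|_1|E|^{-1}R^{-d-1/2}$. Then \eqref{T} becomes
\begin{equation}\label{second}
\cT_\rho\lc R_1^{d/n^2}Z^{2/n^2}R^{d/n+\eps}|E| .
\end{equation}
By \eqref{BT}, the same bound holds for $\cB_\rho$.

Take the geometric mean of \eqref{first} and \eqref{second}, with weight $\theta$ on the latter. If $0\le\theta\le\min\{c_2,\frac12\}$, the resulting power of $R_1$ is nonpositive. For $\cT_{\bar\rho}$ we have $R_1\approx1$. Thus every term is $\lc R^{d/n+\eps}Z^{2\theta/n^2}|E|$, and there are $O(\log R)$ terms. This is the assertion, with $1-\frac2p=\frac{2\theta}{n^2}$. \qed

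\section{Proofs of Theorems \ref{beyond}, \ref{near2} and Corollary \ref{carleson}}\label{secS}

We use two results of Lee, Rogers and Seeger. Let $2\le p<\infty$ and $2\le r\le\infty$, and consider the inequality
\begin{equation}\label{ext}
\Big(\int_{3R\le|x|\le12R}\big\|\cE g(\tfrac tRx,t)\big\|_{L^r_t([R,2R])}^p\,dx\Big)^{1/p}\lc R^\beta\|g\|_p,\qquad R>1 .
\end{equation}

(A) If \eqref{ext} holds with $\beta>-d(\frac12-\frac1p)$, then $U$ maps $B^p_{\alpha_{cr}+2\beta,1}$ to $L^p(\R^d;L^r(I))$ \cite[Theorem 2.1]{LRS}. In particular \eqref{main} holds for $\alpha>\alpha_{cr}+2\beta$.

(B) If the conclusion of (A) holds with $\beta=0$ for a pair $(p_1,r_1)$, $r_1<\infty$, then \eqref{besov} holds for $p_1<p<\infty$ and $r_1\le r\le\infty$ \cite[Proposition 5.1]{LRS}.

\begin{proof}[Proof of Theorem \ref{beyond}]
Let $p^*=p(d)$ be as in Theorem \ref{weighted}(i). Split the range of $x$ into unit cubes. For each, choose a point $(\frac tRx,t)$, with $x$ in the cube and $t\in[R,2R]$, at which $|\cE g|$ is largest. A ball of radius $\rho\ge1$ contains $O(\rho^d)$ of these points. So \eqref{sup} gives \eqref{ext} with $\beta=0$ for $r=\infty$, $p>p^*$.

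Theorem R gives the same for $r=p>p_\circ$. Let $(p,r)$ be as in the second statement of the theorem. By interpolation, \eqref{ext} holds with $\beta=0$ for some pair with $p_1<p$ and $r_1<r$. Now (A) and (B) give both statements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{near2}]
The negative part follows from Proposition \ref{nec}(i) and \cite[Proposition 1.3]{LRS}.

For the positive part, first let $r=r_\circ$, so that $(r/2)'=n/2$. Let $\Omega$ be a subset of the annulus in \eqref{ext}. By duality and a change of variables,
$$\int_\Omega\big\|\cE g(\tfrac tRx,t)\big\|_{L^{r_\circ}_t([R,2R])}^2dx\lc\int|\cE g|^2w^{2/n}$$
for some $w\ge0$, supported where $R\le t\le2R$, with $\int w(\frac tRx,t)\,dt\le\chi_\Omega(x)$. Such a $w$ is $d$-dimensional with constant $O(1)$, and $\|w\|_1\lc|\Omega|$. Theorem \ref{weighted}(ii) therefore gives the restricted weak type version of \eqref{ext} whenever
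$$2\beta>\tfrac dn-\big(d+\tfrac12\big)\big(1-\tfrac2p\big).$$
The trivial $L^1$ and $L^\infty$ bounds are polynomial in $R$, so interpolation upgrades this to the strong type. Since $\frac dn-\frac12=\frac1{r_\circ}$, (A) yields \eqref{main} for $\alpha>\frac1p-\frac1{r_\circ}$.

For $r>r_\circ$ and data at frequency $\la$, Sobolev embedding in $t$ costs a factor $\la^{2/r_\circ-2/r}$. This gives \eqref{main} for $\alpha>\frac1p-\frac2r+\frac1{r_\circ}$.

For $r=p$, interpolation between Theorem R and the $L^2$ bound gives \eqref{ext} for $\beta>\frac np-\frac d2$, and hence \eqref{main} for $\alpha>0$. The case $r<p$ follows from H\"older's inequality. For $p<r<r_\circ$, interpolation gives \eqref{main} for $\alpha>\frac1p-\frac1r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{carleson}]
(i) Necessity is Proposition \ref{nec}, and sufficiency for $p\ge2$ is Theorem \ref{near2}. Let $P_\la$ be a smooth projection to frequencies $|\xi|\approx\la$. Uniformly in $t\in I$, the kernel of $e^{it\Delta}P_\la$ is $O(\la^d(1+\la|x|)^{-d/2})$, and it decays rapidly for $|x|\gg\la$. So the corresponding maximal operator has norm $O(\la^d)$ on $L^1$. Interpolation with $p=2$ gives the case $p<2$.

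(ii) By (i) and scaling,
$$\big\|\sup_{0<t\le C/\la}|e^{it\Delta}P_\la f|\big\|_p\lc\la^{s(p)+\eps}\|P_\la f\|_p .$$
On any fixed ball the kernel of $e^{it\Delta}P_\la$ decays rapidly in $\la$, uniformly in $t\ge C/\la$, provided $C$ is large. For $s>s(p)$ we thus have a local maximal inequality for data in $L^p_s$ supported in a fixed ball. Convergence follows by density.

Now let $s<s(p)$. Take the example $f$ from \S\ref{secnec}, the first if $p\ge2$ and the second if $p<2$, and normalize $f(R\,\cdot)$ in $L^p_s$. These functions are supported in a fixed ball. The maximum of their evolutions over a finite set of times $0<t\le1/R$ is $\gc R^{s(p)-s-\eps}$, on a subset of a fixed ball of measure $\gc1$. Let $R\to\infty$ and arrange all these times in a sequence $t_j\to0$. Then $f\mapsto\sup_j|e^{it_j\Delta}f|$ is not continuous in measure on the space of $L^p_s$ functions supported in that ball. By Banach's continuity principle, there is such an $f$ for which the supremum is infinite on a set of positive measure.
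\end{proof}

\end{document}
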